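\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ldr}[1]{{\pounds}_{#1}}
\newcommand{\ip}[1]{\mathbf{i}_{#1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
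\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The classification of Dorfman brackets of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Dorfman brackets on $TM\oplus E^*$ that are differential operators of any order. Locally, each of them is given by finitely many $\gl_n$-invariant tensors. Its vertical symmetries are built from closed forms and from unconstrained sections of vector bundles. Globally, it is determined by a principal bundle and a finite sequence of \v Severa classes.

We also prove a splitting theorem for all local Leibniz algebroids. Finally we construct a Dorfman bracket that is not locally split, and that exists on a manifold exactly when the first real Pontryagin class vanishes.
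\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The bracket on $TM\oplus T^*M$ goes back to Courant and Dorfman \cite{Co,Do}, and it is the basic example of a Courant algebroid \cite{LWX}. \v Severa showed that every exact Courant algebroid is locally isomorphic to it, and that the global possibilities are counted by $H^3(M,\R)$ \cite{Se}. This was extended to transitive and regular Courant algebroids in \cite{Se,Br,CSX}. In supergravity, the \v Severa class is the class of the $H$-flux. Further gauge fields lead to similar brackets on larger bundles \cite{Hu}.

Jotz Lean and Kirchhoff-Lukat \cite{JK} call the bracket of any transitive Leibniz algebroid $TM\oplus E^*$ a \emph{Dorfman bracket}. They prove that such a bracket is equivalent to a natural lift to $TE\oplus T^*E$, and they express twistings and symmetries through that lift. They also observe that the usual examples are all made of differential forms. This leaves three questions. Which Dorfman brackets exist? What are their symmetries? In how many ways can they be twisted?

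The closest answer is due to Baraglia \cite{Ba}. He describes the local structure of the brackets that are of \emph{first order} and \emph{locally split}, and he twists his closed-form algebroids by solutions of a Maurer--Cartan equation. The classifications in exceptional generalised geometry \cite{BHVW,HMVW} also concern first order brackets, with a prescribed symbol, and they end at $E_{7(7)}$. These hypotheses exclude important cases. The generalised diffeomorphisms of $E_{8(8)}$ exceptional field theory form a Dorfman bracket of second order \cite{HS}.

We answer the three questions with no hypothesis on the order, on the symbol or on splittings. Our only assumption is that the bracket is local, i.e.~a differential operator. The following summarises Theorems \ref{local}, \ref{symmetries} and \ref{global}.

\begin{theorem*}
Consider a local Dorfman bracket over a connected manifold $M$ of dimension $n\geq1$.
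\begin{enumerate}
\item It is locally isomorphic to a \emph{model}, that is, a $\gl_n$-invariant bracket with constant coefficients on $\R^n\times V$, where $V$ is a finite-dimensional $\gl_n$-module. The model is unique up to polynomial isomorphism.
\item Its sheaf of vertical infinitesimal symmetries has a finite filtration. Each quotient consists either of all sections of a vector bundle, or of the closed $p$-forms with values in a flat bundle.
\item The model determines a Lie group $G\to\GL_n(\R)$ with reductive Lie algebra, integers $p_1,\dots,p_r$, and representations $A_1,\dots,A_r$ of $\pi_0G$. The Dorfman brackets over $M$ with this model are obtained from a lift $P$ of the frame bundle to $G$ by $r$ successive choices. The $i$-th choice is obstructed by a class in $H^{p_i+2}(M,P\times_GA_i)$. If that class vanishes, the choices form an affine space over $H^{p_i+1}(M,P\times_GA_i)$.
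\end{enumerate}
\end{theorem*}

Part (1) reduces the local problem to quadratic equations for invariant tensors. We do not list their solutions, which include all finite-dimensional Lie algebras. Part (2) explains why differential forms appear in the examples: no other kind of tensor field can occur with a nontrivial differential constraint. Part (3) is \v Severa's theorem for all local Dorfman brackets. Through \cite{JK}, these results also classify the local natural lifts.

Higher order brings a new phenomenon. The brackets of \cite{Ba} are locally invariant under a copy of the Lie algebra of vector fields, and Baraglia points out the difficulty of finding a bracket that is not locally split. In Appendix \ref{nonsplit} we give one whose inner symmetries contain no such copy. It exists on $M$ if and only if $p_1(M)=0$ in $H^4(M,\R)$.

Section \ref{sec:split} proves a splitting theorem for local Leibniz algebroids with an arbitrary anchor. Such theorems were known for Lie and Courant algebroids \cite{Fe,BLM,BBLM}. Lima \cite{Li} has recently obtained decompositions of first order Leibniz algebroids, one direction at a time. We use the Euler-like sections of \cite{BLM}, and we transport sections along inner derivations as in \cite{Li}. Section \ref{sec:systems} determines the invariant linear differential equations of a Dorfman bracket. It builds on Rudakov's theorem on tensor modules \cite{Ru} (see also \cite{BDK}), and on the second differences of Billig and Futorny \cite{BF}. Sections \ref{sec:models}, \ref{sec:symm} and \ref{sec:twists} prove the three parts of the theorem, and Section \ref{sec:examples} gives examples.

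\subsection*{Notation and conventions}
All objects are real and smooth. We write $\mx$, $\Omega^p$ and $\Omega^p_\cl$ for the sheaves of vector fields, $p$-forms and closed $p$-forms. We set $\gl_n=\gl_n(\R)$ and $\Lambda^p=\wedge^p(\R^n)^*$. For an endomorphism $a$ of a finite-dimensional vector space, $\re a$ is the endomorphism acting by $\re\lambda$ on the generalised $\lambda$-eigenspace of $a$. It preserves every $a$-invariant subspace.

\section{Preliminaries on Leibniz algebroids and Euler derivations}
\begin{definition}
A \textbf{Leibniz algebroid} is a vector bundle $Q\to M$ with an anchor $\rho\colon Q\to TM$ and an $\R$-bilinear bracket on $\Gamma(Q)$, such that $\ad_u:=\lb u,\cdot\rb$ is a derivation of $Q$ with symbol $\rho(u)$ and
\[[\ad_u,\ad_v]=\ad_{\lb u,v\rb}\]
for all $u,v\in\Gamma(Q)$. It is \textbf{local} if $u\mapsto\ad_u$ is a differential operator, locally of finite order. A \textbf{Dorfman algebroid} is a local Leibniz algebroid with surjective anchor.
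\end{definition}

A splitting of the anchor identifies a Dorfman algebroid with a bundle $TM\oplus E^*$ carrying a local Dorfman bracket in the sense of \cite{JK}.

A \textbf{symmetry} is a derivation $\Delta$ of $Q$ with $[\Delta,\ad_u]=\ad_{\Delta u}$ for all $u$. If $X$ is its symbol, then $\rho(\Delta u)=[X,\rho(u)]$. A symmetry is \textbf{vertical} if $X=0$, and \textbf{inner} if it is locally of the form $\ad_u$. Flows of time-dependent symmetries are automorphisms. In particular, a Dorfman algebroid over a connected manifold has isomorphic germs at all points.

\medskip
Next consider germs at the origin of $\R^k\times\R^l$, with coordinates $(x,y)$. Set $\partial_i=\partial/\partial x^i$ and $\Eu=\sum x^i\partial_i$. An \textbf{Euler derivation} of a vector bundle $F$ is a derivation $\Delta$ with symbol $\Eu$. It induces an endomorphism $\Delta_0$ of the fibre at the origin.

A \textbf{grading} is an Euler derivation that equals $\Eu+s$ in some frame, with $s$ a constant diagonal matrix. Its eigensections are polynomial in $x$. We call them \textbf{homogeneous}, and we call the eigenvalue their \textbf{degree}. Let $I_N$ be the space of germs of sections vanishing to order at least $N$ along $x=0$.

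\begin{lemma}\label{euler}
Let $\Delta$ be an Euler derivation of $F$.
\begin{enumerate}
\item For $\lambda\in\mathbb C$, the map $\Delta-\lambda$ is invertible on $I_N\otimes\mathbb C$ once $N$ exceeds a bound depending only on $\lambda$ and $\Delta_0$.
\item There is a grading $S$ with $[S,\Delta]=0$ and $S_0=\re\Delta_0$. We call it a \textbf{grading of $\Delta$}.
\item If $S$ is a grading of $\Delta$ and $\Delta v=0$, then $Sv=0$.
\item If $F$ is a local Leibniz algebroid and $\Delta$ is a symmetry, then every grading of $\Delta$ is a symmetry.
\end{enumerate}
\end{lemma}

This is a version of the Poincar\'e--Dulac--Sternberg normal form. We prove it in Appendix \ref{appA}.

When $l=0$, let $\Pol(\Delta)$ be the space of germs killed by some nonzero polynomial in $\Delta$. For a grading, this is the space of polynomial sections in the corresponding frame. By (1), the generalised eigenspaces of an Euler derivation are finite-dimensional. A commuting operator preserves them, so
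\begin{equation}\label{commuting}
\Pol(\Delta)=\Pol(\Delta')\qquad\text{for commuting Euler derivations }\Delta,\Delta'.
\end{equation}

\section{A splitting theorem for Leibniz algebroids}\label{sec:split}
In this section the anchor is arbitrary.

\begin{theorem}\label{splitting}
Let $Q\to M$ be a local Leibniz algebroid, and let $k$ be the rank of $\rho$ at $m\in M$. There are coordinates $(x,y)\in\R^k\times\R^l$ centred at $m$ and a frame of $Q$ near $m$ with the following properties.
\begin{enumerate}
\item There is a constant diagonal matrix $s$ such that $S=\Eu+s$ is a symmetry.
\item There are sections $e_1,\dots,e_k$ of degree $-1$ with $\ad_{e_i}=\partial_i$.
\end{enumerate}
In particular, the coefficients of the anchor and of the bracket depend only on $y$.
\end{theorem}

\begin{proof}
Choose functions $x^1,\dots,x^k$ vanishing at $m$ and sections $u_1,\dots,u_k$ with $\rho(u_i)x^j=\delta_i^j$. Set $\varepsilon=\sum x^iu_i$. The vector field $\rho(\varepsilon)$ is Euler-like along $\{x=0\}$. By \cite[\S2]{BLM}, it equals $\Eu$ in suitable coordinates $(x,y)$. From here on we use only that $\rho(\varepsilon)=\Eu$ and that $\rho$ is transverse to $\{x=0\}$.

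Let $S$ be a grading of $\ad_\varepsilon$. It is a symmetry by Lemma \ref{euler}, so the bracket and the anchor preserve degrees. The vector fields of degree $-1$ are the $\sum a^j(y)\partial_j$. By transversality, there are sections whose anchors have $x$-components $\partial_1,\dots,\partial_k$. The degree $-1$ components of their Taylor series in $x$ are sections $e_i$ with $\rho(e_i)=\partial_i$.

We make the derivations $\nabla_i=\ad_{e_i}$ commute by induction. Suppose that $\nabla_1,\dots,\nabla_{i-1}$ commute, and set
\[\pi=\sum_\alpha\frac{(-x)^\alpha}{\alpha!}\nabla^\alpha,\]
where $\alpha$ runs over the multi-indices in the first $i-1$ variables. On a homogeneous section this sum is finite, because degrees are bounded below. The map $\pi$ preserves degrees, and $\nabla_j\pi=0$ for $j<i$. Moreover $\rho(\pi e_i)=\partial_i$. Replace $e_i$ by $\pi e_i$. Then $[\nabla_j,\nabla_i]=\ad_{\nabla_je_i}=0$ for $j<i$.

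Finally, apply the same operator in all $k$ variables to a homogeneous frame. This does not change the frame along $x=0$. The result is a homogeneous frame in which $\nabla_i=\partial_i$.
\end{proof}

\begin{remark}
For a Lie algebroid and $\varepsilon=\sum x^iu_i$, the frame has degrees $-1$ and $0$ only. Its part of degree $-1$ spans $T\R^k$, and its part of degree $0$ spans a Lie algebroid over the transversal. We recover the product decomposition of \cite{Fe}.
\end{remark}

\section{Invariant systems of a Dorfman bracket}\label{sec:systems}
From now on $Q$ is a Dorfman algebroid, so that $k=n$ and $l=0$.

\subsection{Adapted normal forms}
Set $V=Q_m$. The endomorphisms of $V$ induced by the $\ad_u$ with $\rho(u)(m)=0$ form the \textbf{isotropy algebra} $\h\subset\End V$. On the quotient $T_mM=\R^n$ of $V$, such an element acts by minus the Jacobian of $\rho(u)$.

Let $0=V_0\subset V_1\subset\dots$ be the socle filtration of the $\h$-module $V$. That is, $V_{i+1}/V_i$ is the sum of the irreducible submodules of $V/V_i$. Let $\g$ be the image of $\h$ in $\gl_n\times\End(\gr V)$. It has a faithful completely reducible representation, so it is reductive. The projection $\g\to\gl_n$ is onto. Hence its kernel $\kk$ has a complementary ideal isomorphic to $\gl_n$, and we can fix a central element $z\in\g$ that projects to $-\mathrm{id}$.

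\begin{lemma}\label{adapted}
Let $S$ be a grading of $Q$ that is a symmetry. There is a section $\varepsilon$ with $\rho(\varepsilon)=\Eu$, such that $(\ad_\varepsilon)_0$ maps to $z\in\g$ and $\Pol(\ad_\varepsilon)=\Pol(S)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon_1$ of $S$-degree $0$ with anchor $\Eu$. Then $\ad_{\varepsilon_1}$ commutes with $S$. Let $S_1$ be a grading of $\ad_{\varepsilon_1}$. It acts on $\g$ as the real part of an inner derivation, so $z$ has $S_1$-degree $0$.

Take a section $u$ with $\rho(u)(m)=0$ that induces $z$. Let $\varepsilon$ be the component of $S_1$-degree $0$ of its Taylor series. Then $\varepsilon$ induces $z$ as well. Its anchor is linear, hence equal to $\Eu$, and $\ad_\varepsilon$ commutes with $S_1$. Now apply \eqref{commuting} three times.
\end{proof}

We run the proof of Theorem \ref{splitting} with this section $\varepsilon$, and we call the result an \textbf{adapted normal form}. It has constant coefficients, so it extends to $\R^n\times V$. We fix such a normal form, with grading $S$. Then $S_0$ acts on $\gr V$ as $\re z$, so \emph{all of $\g$ has degree $0$}. We write
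\[\ad_u=\rho(u)\cdot\partial+\theta_u,\]
where $u\mapsto\theta_u$ is a homogeneous operator with constant coefficients and values in $\End V$. Subtracting from $u$ a constant linear combination of the $e_i$ does not change $\theta_u$. Together with translation invariance, this shows that $\theta_u(x)\in\h$ for all $u$ and $x$.

\subsection{Systems}
Let $W$ be a subquotient of one of the $\h$-modules $V$ and $\End V$. It is graded by $S_0=\re(\ad_\varepsilon)_0$, and $\ad_u$ acts on $C^\infty\otimes W$ by $\rho(u)\cdot\partial+\theta_u$. A \textbf{system} in $W$ is a subsheaf $\mathcal N\subset C^\infty\otimes W$ that is the kernel of a homogeneous operator with constant coefficients. It is \textbf{invariant} if all the $\ad_u$ preserve it.

Set $D=\R[\partial_1,\dots,\partial_n]$. We use the theorem of Ehrenpreis and Malgrange: $C^\infty(U)$ is an injective $D$-module for every convex open set $U\subset\R^n$ \cite[Ch.~VII]{Ho}. A system has the form $\Hom_D(B,C^\infty)$ for a graded quotient $B$ of $D\otimes W^*$. Its space of polynomial sections $\Hom_D(B,\R[x])$ is the graded dual of $B$. Both functors of $B$ are therefore exact, and we get the following facts.
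\begin{itemize}
\item A system is determined by its polynomial sections.
\item The image sheaf of a system under a homogeneous operator with constant coefficients is a system. Its polynomial sections are the images of polynomial sections.
\end{itemize}

Three invariant systems concern us: the sheaf $\mathcal S$ of vertical symmetries, the sheaf $\mathcal K=\{\theta_u\mid\rho(u)=0\}$ of inner vertical symmetries, and the kernel $\mathcal Z$ of $u\mapsto\ad_u$.

\begin{lemma}\label{gauge}
The image of $\mathcal K$ in $C^\infty\otimes\End(\gr V)$ is $C^\infty\otimes\kk$.
\end{lemma}

\begin{proof}
The image is contained in $C^\infty\otimes\kk$. Since $\kk$ has degree $0$, its polynomial sections form a Lie algebra $\bigoplus_j\kk_j$, with $\kk_j\subset\mathrm{Sym}^j(\R^n)^*\otimes\kk$. Every element of $\g$ is induced by a section of degree $0$. Such a section has a linear anchor, which vanishes if the element lies in $\kk$. Hence $\kk_0=\kk$.

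The sections of degree $0$ also show that $\kk_1$ is a $\g$-submodule of $(\R^n)^*\otimes\kk$. The ideal $\gl_n$ acts trivially on $\kk$, so $\kk_1=(\R^n)^*\otimes\kk'$ for an ideal $\kk'\subset\kk$. By differentiation, each $\kk_j$ with $j\geq1$ has coefficients in $\kk'$. So the differential operator
\[\Gamma(\ker\rho)\to C^\infty\otimes(\kk/\kk'),\qquad u\mapsto\gr\theta_u \bmod\kk',\]
takes only constant values. Multiplying $u$ by a cut-off function shows that it vanishes. Since $\kk_0=\kk$, we get $\kk'=\kk$.

Iterated brackets of $\kk_1$ now give $\R[x]\otimes[\kk,\kk]$. For $a$ in the centre of $\kk$, which is central in $\g$, we have $[\ad_u,x^1a]=(\rho(u)x^1)\,a$ on $\gr V$. This gives $\R[x]\,a$.
\end{proof}

\subsection{The structure of invariant systems}
We regard $\Lambda^p$ as a $\g$-module through $\g\to\gl_n$.

\begin{proposition}\label{rudakov}
Suppose that $\h$ acts on $W$ through a completely reducible representation of $\g$. Let $\mathcal N$ be an invariant system in $W$.
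\begin{enumerate}
\item If $W$ has no summand $\Lambda^p$ with $0\leq p\leq n$, then $\mathcal N=C^\infty\otimes W'$ for a submodule $W'\subset W$.
\item If $W=\Lambda^p\otimes A$, with trivial action on $A$, then $\mathcal N=\Omega^p_\cl\otimes A'+\Omega^p\otimes A''$ for subspaces $A''\subset A'\subset A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the space of polynomial sections of $\mathcal N$. Their values at $0$ form a submodule $W'$. As $L$ is stable under the $\partial_i$, it lies in $\R[x]\otimes W'$. Note that on a module where $\kk$ acts trivially, $\ad_u$ acts as the Lie derivative $\ldr{\rho(u)}$ of tensor fields.

(1) Let $L'$ be the largest $\R[x]$-submodule contained in $L$. It is invariant under polynomial sections $u$, because $f\ad_uv=\ad_u(fv)-(\rho(u)f)v$. It is stable under the $x^i$ and the $\partial_i$, so $L'=\R[x]\otimes W''$ for a submodule $W''\subset W'$. By Lemma \ref{gauge}, $L$ contains $\R[x]\,\kk L$. Hence $\kk$ acts trivially on $W'/W''$.

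Thus $L/L'$ is a space of polynomial tensor fields of type $W'/W''$. It is stable under Lie derivatives, and it contains no nonzero $\R[x]$-submodule. Let $t_i\in\End(W'/W'')$ be the action of $\ldr{x^i\partial_i}$ on constant tensor fields. For a polynomial $f$ and a fixed index $i$, direct expansion gives
\[\ldr{f\partial_i}\ldr{(x^i)^2\partial_i}-2\ldr{x^if\partial_i}\ldr{x^i\partial_i}+\ldr{(x^i)^2f\partial_i}\ldr{\partial_i}=2f\,t_i(1-t_i).\]
So $\R[x]\,t_i(1-t_i)(L/L')$ lies in $L/L'$ and must vanish. Evaluating at $0$ gives $t_i^2=t_i$ on $W'/W''$. All weights of this $\gl_n$-module then have entries $0$ or $1$ with respect to the $t_i$. By highest weight theory it is a sum of modules $\Lambda^p$. Hence $W''=W'$.

(2) Write $W'=\Lambda^p\otimes A'$. The space $L$ is graded by polynomial degree, so it contains the constant forms $\Lambda^p\otimes A'$. For $p\geq1$, the forms $\ldr X\omega=\dr\ip X\omega$, with $\omega$ constant and $X$ polynomial, span the closed polynomial $p$-forms. For $p=0$ the closed forms are the constants. So $L$ contains all closed polynomial forms with values in $A'$.

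This finishes the proof if $p=n$. Otherwise, apply the same argument to $\dr L$. It shows that $\dr L$ consists of all closed polynomial $(p+1)$-forms with values in some subspace $A''\subset A'$. The claim follows.
\end{proof}

Let $F^j\subset\End V$, for $j\in\mathbb Z$, consist of the maps that send each $V_i$ into $V_{i-j}$.

\begin{theorem}\label{filtration}
Every invariant system in $V$ or in $\End V$ has a finite filtration by invariant systems, whose quotients have the form $C^\infty\otimes W$ or $\Omega^p_\cl\otimes A$ with $0\leq p<n$.
\end{theorem}

\begin{proof}
The quotients $V_i/V_{i-1}$ are completely reducible $\g$-modules. So are the $F^j/F^{j+1}$, since tensor products preserve complete reducibility in characteristic zero. Write each of these quotients as
\begin{equation}\label{isotypic}
W^\sharp\oplus\bigoplus_{p=0}^n\Lambda^p\otimes A_p,
\end{equation}
where $W^\sharp$ has no summand $\Lambda^p$. Refine the filtration of $V$ or $\End V$ by these summands, in this order, and intersect the system with the refined filtration. Proposition \ref{rudakov} applies to each quotient. In case (2) with $p<n$, insert the step $\Omega^p\otimes A''$, which leaves the quotient $\Omega^p_\cl\otimes(A'/A'')$. For $p=n$ all forms are closed.
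\end{proof}

\section{Dorfman brackets and models}\label{sec:models}
\begin{definition}
A \textbf{model} consists of a finite-dimensional $\gl_n$-module $V$ on which the identity matrix is diagonalisable, an equivariant surjection $\rho\colon V\to\R^n$, and an equivariant map $\sigma\colon(\R^n)^*\times V\to\End V$. The map $\sigma$ is polynomial in its first entry and linear in its second. We require
\begin{align*}
\rho(\sigma(\xi,a)b)&=-\xi(\rho b)\,\rho a,\\
\sigma\bigl(\xi+\eta,\ \eta(\rho a)b+\sigma(\xi,a)b\bigr)&=[\sigma(\xi,a),\sigma(\eta,b)]+\eta(\rho a)\sigma(\eta,b)-\xi(\rho b)\sigma(\xi,a)
\end{align*}
for all $a,b\in V$ and $\xi,\eta\in(\R^n)^*$.
\end{definition}

A model defines a bracket on $\R^n\times V$ by $\ad_u=\rho(u)\cdot\partial+\sigma(\partial,u)$, with the derivatives in $\sigma$ acting on $u$. The two equations express $[\ad_u,\ad_v]=\ad_{\lb u,v\rb}$ for $u=e^{\xi(x)}a$ and $v=e^{\eta(x)}b$. So a model is a Dorfman algebroid. Equivariance under the identity matrix bounds the degree of $\sigma$. For fixed $V$ and $\rho$, the models are therefore the solutions of finitely many equations of degree at most two in finitely many unknowns.

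\begin{theorem}\label{local}
\begin{enumerate}
\item Every Dorfman algebroid over a connected manifold is locally isomorphic to one model.
\item Two models are locally isomorphic if and only if there is an isomorphism between them that covers a linear map of $\R^n$ and is polynomial, with polynomial inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) here and (2) in Appendix \ref{appB}. Consider an adapted normal form. We show that it is a model.

Let $c_1,\dots,c_n$ be sections of $\mathcal K$ of degree $-1$ with $\partial_ic_j=\partial_jc_i$. We claim that $c_i=\partial_i\kappa$ for a section $\kappa$ of $\mathcal K$ of degree $0$. Argue along the filtration of Theorem \ref{filtration}. In a quotient $C^\infty\otimes W$, the Poincar\'e lemma gives a primitive of degree $0$. We lift it, subtract its derivatives from the $c_i$, and pass to the next step. On a quotient $\Omega^p_\cl\otimes A$, the element $z$ acts on the coefficients $\Lambda^p\otimes A$ by $p$. All degrees are then at least $p\geq0$, so the images of the $c_i$ vanish. This proves the claim.

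Now let $X$ be a linear vector field and let $u$ be a section of degree $0$ with anchor $X$. The endomorphisms
\[\partial_i\theta_u=[\ad_{e_i},\ad_u]-\sum_j(\partial_iX^j)\ad_{e_j}\]
are sections of $\mathcal K$ of degree $-1$. By the claim, $\theta_u-\kappa$ is constant for some $\kappa\in\mathcal K$ of degree $0$. Hence the inner symmetries of degree $0$ of the form $X\cdot\partial+a$, with $X$ linear and $a$ constant, form a finite-dimensional Lie algebra that maps onto $\gl_n$. By Levi's theorem it contains a lift of $\mathfrak{sl}_n$.

This lift commutes with $S$, and together they span a lift of $\gl_n$. Evaluation at the origin makes $V$ a $\gl_n$-module, with the identity matrix acting by $-S_0$. The anchor and the symbol $\sigma$ of $u\mapsto\theta_u$ are equivariant because the lift consists of symmetries.
\end{proof}

\section{Symmetries of Dorfman brackets}\label{sec:symm}
Let $\mathcal P$ be the groupoid of germs of automorphisms of an adapted normal form. An automorphism $\varphi$ covering $f$ preserves the isotropy algebras, and hence the socle filtrations. So it defines a map
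\[g(x)=(T_xf,\ \gr\varphi_x)\in\GL_n(\R)\times\GL(\gr V).\]
Since $\mathcal P$ contains the translations, all these values together form a group $G$, which normalises $\g$. The flows of the $\ad_u$ with $\rho(u)(0)=0$ show that $G$ contains the connected Lie subgroup $G_0$ with Lie algebra $\g$.

We give $G$ the Lie group structure for which $G_0$ is open. The discrete group $\pi_0G$ may be uncountable. Let $K_0\subset G_0$ be the connected subgroup with Lie algebra $\kk$.

\begin{lemma}\label{reductive}
The pairs $(f,g)$ defined by elements of $\mathcal P$ are exactly the germs of local diffeomorphisms $f$ with a smooth map $g$ into $G$ lifting $Tf$.
\end{lemma}

\begin{proof}
For $\varphi\in\mathcal P$ we have $\varphi\circ\partial_i\circ\varphi^{-1}=\ad_{\varphi e_i}$. Comparing the terms of order zero gives $(\partial_i\varphi_x)\varphi_x^{-1}=-\theta_{\varphi e_i}(f(x))\in\h$. So the logarithmic derivative of $g$ takes values in $\g$, and $g$ is smooth as a map into $G$.

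Conversely, let $(f,g)$ be given. After composing with elements of $\mathcal P$, we can assume that $f(0)=0$ and $g(0)=1$. The isotopy $(1-t)\,\mathrm{id}+tf$ is then generated near $0$ by vector fields vanishing to second order at $0$. Lift them to $Q$ by a splitting of $\rho$. The flow of the corresponding inner symmetries gives an automorphism that covers $f$ and whose value in $G$ at the origin lies in $K_0$.

We are reduced to the case where $f=\mathrm{id}$ and $g$ takes values in $K_0$. Near $0$, such a map is a finite product of exponentials of $\kk$-valued functions. These lift to $\mathcal K$ by Lemma \ref{gauge}, and the exponentials of the lifts are automorphisms.
\end{proof}

Let $\mathcal U\subset\mathcal P$ be the sheaf of groups defined by $f=\mathrm{id}$ and $g=1$. Set $\uu^j=\mathcal S\cap(C^\infty\otimes F^j)$ and $\uu=\uu^1$.

\begin{theorem}\label{symmetries}
\begin{enumerate}
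\item For $\mathcal S$, $\mathcal K$, $\mathcal Z$ and $\uu$, the filtration of Theorem \ref{filtration} is preserved by $\mathcal P$. On a quotient $C^\infty\otimes W$, the action is given by $f$ and a representation of $G$. On a quotient $\Omega^p_\cl\otimes A$, it is given by the action of $f$ on forms and a representation of $\pi_0G$.
\item There are subsheaves $\mathcal U=\mathcal U_0\supset\dots\supset\mathcal U_r=1$, normal in $\mathcal P$, whose successive quotients are equivariantly isomorphic to those of $\uu$.
\end{enumerate}
\end{theorem}

By (1), these filtrations are defined globally on every Dorfman algebroid over a connected base. Their quotients are sheaves of sections of vector bundles, and sheaves of closed forms with values in flat bundles.

\begin{proof}
(1) The groupoid $\mathcal P$ preserves the four systems, the $V_i$ and the $F^j$. It acts on $V_i/V_{i-1}$ and $F^j/F^{j+1}$ through $(f,g)$. The group $G$ normalises $\g$ and acts on $\g/\kk=\gl_n$ by conjugation. So it preserves the summands in \eqref{isotypic}, and it acts on the multiplicity spaces $A_p$ with $G_0$ acting trivially. The subspaces $W'$, $A'$ and (for $p<n$) $A''$ of Proposition \ref{rudakov} are determined by the system. They are therefore $G$-invariant.

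(2) The exponential maps $\uu$ to $\mathcal U$. Conversely, let $\varphi\in\mathcal U$, and let $\delta=\log\varphi$, a section of $F^1$. The map $\exp(t\delta)$ is polynomial in $t$ and preserves the bracket for $t\in\mathbb Z$. So it does for all $t$, and $\delta\in\uu$.

The filtration of $\uu$ refines the $\uu^j$, and $[\uu,\uu^j]\subset\uu^{j+1}$. By the Baker--Campbell--Hausdorff formula, the exponentials of its terms are normal subgroups with the same successive quotients.
\end{proof}

\begin{corollary}
For a Dorfman algebroid $Q$ over a compact manifold, $\ad\Gamma(Q)$ has finite codimension in the Lie algebra of all symmetries.
\end{corollary}

\begin{proof}
It suffices to consider vertical symmetries. In the normal form, $\mathcal K$ is the kernel of an operator $R$ with constant coefficients. For $\delta\in\mathcal S$ we have $\partial_i\delta=-\ad_{\delta e_i}\in\mathcal K$, so $R\delta$ is constant. Hence $\mathcal S/\mathcal K$ is locally constant of finite rank, and $\Gamma(\mathcal S)/\Gamma(\mathcal K)$ is finite-dimensional. The quotient $\Gamma(\mathcal K)/\ad\Gamma(\ker\rho)$ embeds in $H^1(M,\mathcal Z)$. This space is finite-dimensional by Theorem \ref{symmetries} and de Rham's theorem.
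\end{proof}

\section{Twistings of Dorfman brackets}\label{sec:twists}
We keep the same normal form. A Dorfman algebroid is \textbf{of this type} if it is locally isomorphic to it. If $\mathcal U_{i-1}/\mathcal U_i$ is a sheaf of closed forms, we write it as $\Omega^{p_i}_\cl\otimes A_i$. Otherwise we set $p_i=0$ and $A_i=0$.

A \textbf{structure of level $i$} on an $n$-manifold $M$ is an atlas $(\psi_a)$ together with a cocycle $(\varphi_{ab})$ with values in $\mathcal P/\mathcal U_i$ that covers the coordinate changes $\psi_a\psi_b^{-1}$. An isomorphism of two structures is an extension of their cocycles to the union of their atlases. It covers the identity of $M$.

\begin{theorem}\label{global}
\begin{enumerate}
\item Structures of level $r$ are equivalent to Dorfman algebroids of the given type. Structures of level $0$ are equivalent to principal $G$-bundles $P\to M$ with an isomorphism $P\times_G\R^n\cong TM$.
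\item A structure of level $i-1$ over $P$ has a characteristic class in
\[H^{p_i+2}(M,P\times_GA_i),\]
which vanishes if and only if the structure lifts to level $i$.
\item In that case, the isomorphism classes of lifts form an affine space over
\[H^{p_i+1}(M,P\times_GA_i).\]
Two lifts give isomorphic structures of level $i$ if and only if their classes are related by an automorphism of the structure of level $i-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim is gluing, since $\mathcal U_r=1$. By Lemma \ref{reductive}, a structure of level $0$ is a $G$-valued cocycle lifting the Jacobians of the coordinate changes. Conversely, every $P$ has such a cocycle. Indeed, the image of $G$ contains $\GL_n^+(\R)$, so the coordinate frame of a suitably oriented chart lifts locally to $P$.

(2) and (3) follow from the usual lifting argument of non-abelian cohomology \cite{Gi}. A structure of level $i-1$ glues the copies of $\mathcal U_{i-1}/\mathcal U_i$ to an abelian sheaf $\mathcal A$ on $M$. By Theorem \ref{symmetries}, this sheaf depends only on $P$. After refining the atlas, lift the $\varphi_{ab}$ to $\mathcal P/\mathcal U_i$. The products $\varphi_{ab}\varphi_{bc}\varphi_{ca}$ of the lifts form a \v Cech $2$-cocycle in $\mathcal A$. Changing the lifts changes it by a coboundary. So a lift of the structure exists if and only if the class in $H^2(M,\mathcal A)$ vanishes.

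Two lifts differ by a $1$-cocycle in $\mathcal A$. They are isomorphic over the identity of the given structure exactly when this is a coboundary. An arbitrary isomorphism of level $i$ induces an automorphism of level $i-1$, which gives the last claim.

It remains to compute $H^j(M,\mathcal A)$ for $j=1,2$. If $\mathcal A$ is the sheaf of sections of a vector bundle, these groups vanish. Otherwise $\mathcal A$ consists of the closed $p_i$-forms with values in the flat bundle $P\times_GA_i$. The de Rham resolution then gives $H^j(M,\mathcal A)=H^{p_i+j}(M,P\times_GA_i)$.
\end{proof}

We call the elements of the affine spaces in (3) the \textbf{\v Severa classes} of the bracket. Over a compact manifold all these spaces are finite-dimensional.

\begin{corollary}
Every model in dimension $n$ occurs on every contractible $n$-manifold. Two Dorfman algebroids over such a manifold are isomorphic as soon as their germs at one point are isomorphic over the identity.
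\end{corollary}

\begin{proof}
The tangent bundle is trivial, so there is a structure of level $0$. For two Dorfman algebroids as in the statement, the pointwise isomorphisms of their structures of level $0$ form a fibre bundle with nonempty fibre. This bundle has a section. All cohomology groups in Theorem \ref{global} vanish, so both claims follow by induction on the level.
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}
Consider the Courant--Dorfman bracket, with $n\geq2$. Here $\h=\gl_n\ltimes\Lambda^2$ and $\kk=0$. The automorphisms over the identity are the maps $X+\alpha\mapsto X+\ip XB+c\alpha$, with $B$ a closed $2$-form and $c$ a nonzero constant. So $\mathcal U=\Omega^2_\cl$ and $G=\GL_n(\R)\times\R^\times$, with $\R^\times$ discrete.

A structure of level $0$ is a flat line bundle $\mathcal L$, and it lifts to $TM\oplus(T^*M\otimes\mathcal L)$. Theorem \ref{global} classifies the lifts by $H^3(M,\mathcal L)$, up to rescaling. For trivial $\mathcal L$ this is \v Severa's theorem. The rescaling appears because a Dorfman bracket does not come with a pairing.
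\end{example}

\begin{example}
Fix a solution of the section constraint of $E_{8(8)}$ exceptional field theory. The product (3.10) of \cite{HS}, on pairs $(\Lambda,\Sigma)$, is then a local Dorfman bracket. It has order two because of the term $\Lambda_2^N\partial_MR_N(\Upsilon_1)$. Theorems \ref{symmetries} and \ref{global} apply to it. In particular, its twistings are given by a principal bundle and finitely many cohomology classes with flat coefficients.
\end{example}

\begin{remark}
Let $W$ be an irreducible subquotient of the $\h$-module $\End V$ that is not one of the $\Lambda^p$. The kernel of $\h\to\g$ is an ideal of nilpotent endomorphisms, so it acts trivially on $W$. By Proposition \ref{rudakov}, the inner vertical symmetries give either all sections of $W$ or only zero.

This applies for $n=8$ to $W=\Lambda^1\otimes\Lambda^8$, the tensor type of the dual graviton. No local Dorfman bracket, of any rank or order, generates a nonzero proper class of transformations of this type. If it generates any, then it generates arbitrary shifts. This gives a precise form to the difficulty with the dual graviton noted in \cite{HMVW}.
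\end{remark}

\appendix

\section{On the proof of Lemma \ref{euler}}\label{appA}
Write $\Delta=\Eu+A(x,y)$ in a frame.

(1) Work on a small product of balls on which $|A|\leq c:=|\Delta_0|+1$. For $0<t\leq1$, the flow $U_t=\exp((\log t)\Delta)$ is
\[(U_tv)(x,y)=g_t(x,y)\,v(tx,y),\qquad t\,\partial_tg_t=g_t\,A(tx,y),\quad g_1=1.\]
By Gronwall's inequality and induction on the order, every derivative of $g_t$ in $(x,y)$ is $O(t^{-c-1})$ on compact sets. For $v\in I_N$, every derivative of $v(tx,y)$ is $O(t^N)$. If $N>c+1+\re\lambda$, then
\begin{equation}\label{inverse}
\int_0^1t^{-\lambda-1}U_tv\,dt
\end{equation}
converges with all its derivatives and lies in $I_N\otimes\mathbb C$. It inverts $\Delta-\lambda$, because $\partial_t(t^{-\lambda}U_t)=t^{-\lambda-1}U_t(\Delta-\lambda)$ and $U_t$ commutes with $\Delta$.

(2) For small $y$, group the eigenvalues of $A(0,y)$ according to the real parts of the nearby eigenvalues of $A(0,0)$. Choose the frame adapted to the corresponding smooth decomposition. Then $s=\re A(0,0)$ is diagonal and commutes with $A(0,y)$. Set $S=\Eu+s$.

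Suppose that the Taylor terms of $A$ in $x$ of order less than $j$ have degree $0$. A change of frame $1+h$, with $h$ a homogeneous polynomial of order $j\geq1$ in $x$, keeps these terms. It adds $jh+[A(0,y),h]$ to the term of order $j$. On the component of degree $\mu\neq0$, this operator in $h$ is invertible for small $y$, since its eigenvalues at $y=0$ have real part $\mu$. So we can remove all components of nonzero degree in order $j$.

After $N$ steps we have $\Delta=\Delta'+R$, where $\Delta'$ commutes with $S$ and $R\in I_N(\End F)$. The map $h\mapsto\Delta h-h\Delta'$ is an Euler derivation of $\End F$. Its value at the origin does not depend on $N$. By (1), for $N$ large there is an $h\in I_N(\End F)$ with $\Delta h-h\Delta'=-R$. Then $\Delta(1+h)=(1+h)\Delta'$, so $(1+h)S(1+h)^{-1}$ is a grading of $\Delta$.

(3) The sections modulo $I_N$ form a vector bundle of finite rank over the $y$-space. It is graded by $S$, and $\Delta$ acts on it by a bundle map of degree $0$. On the component of degree $\mu\neq0$, the eigenvalues at $y=0$ have real part $\mu$. So $\Delta$ is invertible there for small $y$. Hence $\Delta v=0$ implies $Sv\in I_N$. Since $\Delta Sv=0$, part (1) gives $Sv=0$.

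(4) Near the origin, the bracket is a section of the bundle $\Hom(J^dF\otimes J^dF,F)$ of bidifferential operators of some order $d$. Both $\Delta$ and $S$ act on this bundle as Euler derivations. They commute, and $S$ acts as a grading. The vertical derivation $\Delta-S$ has purely imaginary eigenvalues on the fibre $F_0$. Its action on jets at the origin is triangular, so the same holds on the bundle of operators. Thus $S$ is a grading of $\Delta$ on that bundle. The bracket is killed by $\Delta$, hence by $S$ according to (3). \qed

\section{On the proof of Theorem \ref{local}(2)}\label{appB}
In a model, the identity matrix defines a grading that is a symmetry. Suppose that two models are locally isomorphic. By translation invariance and Lemma \ref{reductive}, their germs at $0$ are isomorphic over a linear map. We thus have one germ $Q$ with two gradings, both symmetries with symbol $\Eu$.

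It suffices to find a vertical automorphism that carries the polynomial sections of one grading onto those of the other. The corrected isomorphism and its inverse are then polynomial. They extend to $\R^n$, and the extension still preserves the brackets.

By Lemma \ref{adapted}, we may replace the two gradings by $\Delta=\ad_\varepsilon$ and $\Delta'=\ad_{\varepsilon'}$, both inducing $z$. We use the adapted normal form of $\varepsilon$, with grading $S$.

\emph{Step 1.} The function $\theta_\varepsilon$ has degree $0$, and so does $\g$. Hence $\Delta$ acts on $\gr V$ as $\Eu+z$. Then $\Delta'$ acts as $\Eu+z+\kappa$, where $\kappa$ is $\kk$-valued and $\kappa(0)=0$. Let $h(x)\in K_0$ be the value at $t=1$ of the solution of
\[\dot h_t=h_t\,\kappa(tx)/t,\qquad h_0=1.\]
Then $h$ is smooth and $\Eu h=h\kappa$. As $z$ is central, $h^{-1}(\Eu+z)h=\Eu+z+\kappa$. By Lemma \ref{reductive}, $h$ comes from a vertical automorphism. After conjugating $\Delta'$ by it, we can assume that $\Delta'-\Delta\in\uu$.

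\emph{Step 2.} Suppose that $\Delta'=\Delta+\kappa_0+\kappa$, with $\kappa_0\in\uu$ of degree $0$ and $\kappa\in\uu^j$. We claim that
\[\kappa=\kappa'+[\Delta,\eta]\]
with $\kappa',\eta\in\uu^j$ and $\kappa'$ of degree $0$. Indeed, the homogeneous components of the Taylor series of $\kappa$ lie in the system $\uu^j$. The operator $[\Delta,\cdot]$ is invertible on each of its homogeneous parts of nonzero degree. After subtracting finitely many components, the remainder lies in $I_N\cap\uu^j$ with $N$ large. There we invert $[\Delta,\cdot]$ by \eqref{inverse}. This integral stays in $\uu^j$, which is preserved by the flow and defined by linear differential equations.

Now $e^\eta\Delta'e^{-\eta}=\Delta+\kappa_0+\kappa'$ modulo $\uu^{j+1}$. After finitely many such conjugations, $\Delta'$ commutes with $S$. By \eqref{commuting}, $\Pol(\Delta')=\Pol(S)=\Pol(\Delta)$. \qed

\section{A Dorfman bracket that is not locally split}\label{nonsplit}
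Following \cite{Ba}, a Dorfman algebroid is \textbf{locally split} if its anchor has local right inverses whose sections are closed under the bracket. Its inner symmetries then contain, locally, a Lie algebra lift of $\mx$.

\begin{theorem}
For each $n\geq2$ there is a Dorfman algebroid over $\R^n$ with the following properties.
\begin{enumerate}
\item The map from germs of inner symmetries to germs of vector fields has no Lie algebra section. In particular, the algebroid is not locally split.
\item An $n$-manifold $M$ carries a Dorfman algebroid of this type if and only if $p_1(M)=0$ in $H^4(M,\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following result of \v Severa and Bressler \cite{Se,Br}. Consider the Courant algebroids $C$ that extend the Lie algebroid $J^1TM$ by $T^*M$ and induce the trace form on $\End(TM)$. Such extensions exist locally, and any two are locally isomorphic. Their automorphisms are the transformations by closed $2$-forms. A global one exists if and only if $p_1(M)=0$ in $H^4(M,\R)$.

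\emph{The construction.} Given $C$, let $\mathcal C$ be the sheaf of its sections that project to prolongations $j^1X$ of vector fields. It is closed under the bracket. In coordinates, $\mathcal C=\mx\oplus\Omega^1$ and
\[\lb(X,\alpha),(Y,\beta)\rb=\bigl([X,Y],\ \ldr X\beta-\ip Y\dr\alpha+\tr(J_Y\,\dr J_X)\bigr),\]
where $J_X$ is the Jacobian matrix of $X$. This is not yet a Dorfman bracket, because the last term differentiates $Y$.

Let $\Gamma(Q)$ consist of the first order operators $q\colon C^\infty\to\Gamma(C)$ with values in $\mathcal C$ for which $\rho\circ q$ is $C^\infty$-linear. In coordinates,
\[q(f)=\Bigl(fY,\ f\gamma+\sum_j(\partial_jf)\tau^j\Bigr)\]
with $Y\in\mx$ and $\gamma,\tau^j\in\Omega^1$. With the module structure $(gq)(f)=q(gf)$, these are the sections of a vector bundle $Q$ of rank $n^2+2n$. For $c\in\mathcal C$, set
\[(c\cdot q)(f)=\lb c,q(f)\rb-q(\rho(c)f).\]
This is again a section of $Q$, and $q\mapsto c\cdot q$ is a derivation with symbol $\rho(c)$. The Jacobi identity in $C$ shows that commutators of these derivations correspond to brackets in $\mathcal C$. Moreover $(c\cdot q)(1)=\lb c,q(1)\rb$. Hence $\lb q,q'\rb:=q(1)\cdot q'$ is a local Dorfman bracket, with anchor $q\mapsto\rho(q(1))$.

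(1) The map $q\mapsto q(1)$ is onto $\mathcal C$, and $(X,\alpha)$ acts trivially exactly when $X=0$ and $\dr\alpha=0$. So the sheaf of inner symmetries is $\mathcal L=\mx\oplus\Omega^2_\cl$, with
\[[(X,B),(Y,B')]=\bigl([X,Y],\ \ldr XB'-\ldr YB-\tr(\dr J_X\wedge\dr J_Y)\bigr).\]
The vector fields $X=x^1\Eu$ and $Y=x^2\Eu$ commute and vanish to second order at $0$. A direct computation gives $\tr(\dr J_X\wedge\dr J_Y)=(n+1)\,\dr x^1\wedge\dr x^2$. The commutator of \emph{any} two lifts of $X$ and $Y$ is therefore a $2$-form with value
\begin{equation}\label{anomaly}
-(n+1)\,\dr x^1\wedge\dr x^2\neq0
\end{equation}
at the origin. The same holds at every point, by translation.

(2) If $p_1(M)=0$, the construction applies globally. For the converse, we show that each germ of an automorphism of $Q$ over $\R^n$ acts on $\mathcal L$ like a unique automorphism of $C$ that covers the natural action on $J^1T\R^n$. The transition maps of a Dorfman algebroid of this type then glue copies of $C$ to an extension over $M$, and so $p_1(M)=0$.

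Every germ of a diffeomorphism lifts to $C$, by local uniqueness. So we can assume that the automorphism covers the identity near $0$. Let $\psi$ be its action on $\mathcal L$. It is given by differential operators in $(X,\alpha)$, so it is determined by its values on polynomials.

On $\Omega^2_\cl$, the map $\psi$ commutes with Lie derivatives. By Schur's lemma it is a scalar on the constant forms, hence on all closed forms, which these generate. The scalar is $1$ by \eqref{anomaly}. Thus $\psi(X,B)=(X,B+b(X))$ with
\[b([X,Y])=\ldr Xb(Y)-\ldr Yb(X).\]
The automorphism of $C$ given by a closed form $B_0$ has $b(X)=\ldr XB_0$. Since $\ldr\Eu$ is invertible on germs of closed $2$-forms, exactly one $B_0$ satisfies $\ldr\Eu B_0=b(\Eu)$. After subtracting its contribution, we have $b(\Eu)=0$ and $b([\Eu,X])=\ldr\Eu b(X)$.

The eigenvalues of $\ldr\Eu$ on $2$-forms are at least $2$. Hence $b$ vanishes on the vector fields with coefficients of degree at most two. For $n\geq2$ these generate all polynomial vector fields, so $b=0$.
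\end{proof}

\end{document}
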